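\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\dot{\mathrm H}}
\newcommand{\LL}{\mathrm L}
\newcommand{\CC}{\mathrm C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\par\smallskip\underline{Step #1.} \emph{#2}}

\begin{document}

\title[Liouville theorems for 3D stationary fractional Navier--Stokes]{Liouville theorems and the sharp range of the energy identity for the three-dimensional stationary hypodissipative Navier--Stokes system}
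\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth stationary solutions of the Navier--Stokes equations on $\R^3$ with dissipation $(-\Delta)^s$, $0<s<1$. We prove that finite energy, $u\in\Hd^s$, forces $u\equiv0$ for $\frac13\le s\le\frac56$. The previously known range was $\frac12\le s\le\frac56$. For $s<\frac13$ the same holds if $u$ grows at most like $|x|^{1/(1-3s)}$. We then show that $[\frac13,\frac56]$ is exactly the set of exponents for which the energy identity holds, and for which the Liouville property is stable: for every other $s\in(0,1)$ we construct smooth solutions with energy close to one and arbitrarily small force in $\Hd^{-s}$. They draw their energy from infinity through a slender tube. Finally, for $s<\frac12$ and in every dimension, bounded smooth stationary or mild ancient solutions of the unforced system are constant, with no assumption on the energy.
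\end{abstract}

\maketitle

\section{Introduction}

Replacing the Laplacian in the Navier--Stokes equations by $(-\Delta)^s$, with $0<s<1$, gives a family of models in which the strength of the dissipation can be varied. Their steady states on $\R^3$ solve
\begin{equation}\label{eq:NS}
\begin{cases}
u\cdot\nabla u+(-\Delta)^su+\nabla p=f,& x\in\R^3,\\
\dv u=0,& x\in\R^3,
\end{cases}
\end{equation}
where $u$ is the velocity, $p$ the pressure and $f$ an external force. A solution is called \emph{smooth} if $u,p,f\in\CC^\infty$; no bound at infinity is implied. We write $\Lambda=(-\Delta)^{1/2}$. The energy of $u$ is
\[
\|u\|_{\Hd^s}^2=\|\Lambda^su\|_{\LL^2}^2=\frac{c_{3,s}}2\iint\frac{|u(x)-u(x')|^2}{|x-x'|^{3+2s}}\dd x\dd x'.
\]
The space $\Hd^s(\R^3)$ is the completion of $\CC_c^\infty$ in this norm. It is contained in $\LL^{q_s}$ with $q_s=6/(3-2s)$, and its dual is $\Hd^{-s}(\R^3)$.

The Liouville problem asks whether a smooth solution with $u\in\Hd^s$ and $f=0$ must vanish. This would follow from the \emph{energy identity}
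\begin{equation}\label{eq:EI}
\|u\|_{\Hd^s}^2=\langle f,u\rangle,
\end{equation}
which says that no energy enters from infinity. In the plane, De Nitti, Niebel and Yang \cite{DNY} solved the Liouville problem for every $s\in(0,1)$. In three dimensions the answer was known for $\frac12\le s\le\frac56$. Our first result lowers the left endpoint to $\frac13$.

\begin{theorem}\label{thm:main}
Let $0<s\le\frac56$, and let $(u,p)$ be a smooth solution of \eqref{eq:NS} with $u\in\Hd^s$ and $f\in\Hd^{-s}$. If $s<\frac13$, assume also that
\begin{equation}\label{eq:growth}
|u(x)|\le C(1+|x|)^{1/(1-3s)}.
\end{equation}
Then \eqref{eq:EI} holds. In particular, if $f=0$, then $u\equiv0$ and $p$ is constant.
\end{theorem}

Both thresholds are optimal, and so is the power in \eqref{eq:growth}.

\begin{theorem}\label{thm:sharp}
Let $0<s<\frac13$ or $\frac56<s<1$. There are smooth solutions $(u_j,p_j)$ of \eqref{eq:NS}, with forces $f_j$, such that
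\[
\|u_j\|_{\Hd^s}\to1\qquad\text{and}\qquad\|f_j\|_{\Hd^{-s}}\to0 .
\]
If $s<\frac13$, then $|u_j(x)|\le C_j(1+|x|)^{1/(1-3s)}\log^C(2+|x|)$. If $s>\frac56$, then $u_j(x)\to0$ as $|x|\to\infty$.
\end{theorem}

\begin{corollary}\label{cor:iff}
For $s\in(0,1)$, the following statements about smooth solutions of \eqref{eq:NS} with $u\in\Hd^s$ and $f\in\Hd^{-s}$ are equivalent.
\begin{enumerate}[(i)]
\item Every solution satisfies the energy identity.
\item The Liouville property is stable: $\|f_j\|_{\Hd^{-s}}\to0$ implies $\|u_j\|_{\Hd^s}\to0$.
\item $\frac13\le s\le\frac56$.
\end{enumerate}
\end{corollary}

The forces in Theorem~\ref{thm:sharp} are small, but we do not remove them. Thus we do not settle the unforced problem for $\frac56<s\le1$, or for $s<\frac13$ without \eqref{eq:growth}. The theorem shows that, for these fractional exponents, no argument that tolerates a small force in $\Hd^{-s}$ can settle it.

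Below $s=\frac12$, bounded solutions need no energy assumption at all.

\begin{theorem}\label{thm:bounded}
Let $n\ge2$ and $0<s<\frac12$. If $(u,p)$ is a smooth solution of \eqref{eq:NS} on $\R^n$ with $f=0$ and $u\in\LL^\infty$, then $u$ and $p$ are constant.
\end{theorem}

We prove this for bounded ancient solutions of the evolution equation (Proposition~\ref{prop:ancient}). For $s=1$, that is the Liouville problem studied by Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}.

\subsection{Survey of the literature}

For $s=1$, the planar finite-energy problem was solved by Gilbarg and Weinberger \cite{GW}. The three-dimensional problem is open; see \cite[Remark~X.9.4]{Galdi}. The basic conditional result is Galdi's criterion $u\in\LL^{9/2}$ \cite[Theorem~X.9.5]{Galdi}. We refer to \cite{Wu} for recent progress.

For $s<1$, the first results in $\R^3$ were also conditional. Wang and Xiao \cite{WX} assumed $u\in\Hd^s\cap\LL^{9/2}$. Chamorro and Poggi \cite{CP} reached $s>\frac3{10}$ under further Lebesgue conditions. The unconditional theorem for $\frac12\le s\le\frac56$ is due to Zeng; see Ai and Vergara-Hermosilla \cite[Corollary~1.1]{AV} for this attribution and another proof, and Tan \cite{Tan} for $s=\frac56$. Outside that range, \cite{AV} requires extra integrability of the radial velocity.

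Liu and Tan \cite{LT} treated finite-energy solutions with a limit $u_\infty$ at infinity, for $\frac12\le s<1$ if $u_\infty\ne0$ and for $\frac12\le s\le\frac56$ if $u_\infty=0$. Lee and Lee \cite{LL} obtained the range $\frac n6\le s<\frac{n+2}6$ in dimensions $3\le n\le6$. They also point out that, for smaller $s$, uniform decay supplies the missing integrability by interpolation. Theorem~\ref{thm:main} assumes no decay, and Theorem~\ref{thm:bounded} assumes neither a limit at infinity nor finite energy.

\subsection{Difficulties and outline of the proofs}

The energy flux is $Qu$, where $Q=p+\frac12|u|^2$. The usual cut-off argument needs $3\le q_s\le\frac92$, that is, $\frac12\le s\le\frac56$. For $s<\frac12$ the energy does not control the integral of $|Qu|$ over any open set.

\begin{description}
\item[The energy identity] The flux only has to be controlled on well-chosen planes. On a typical plane $u$ belongs to $\Hd^s(\R^2)\subset\LL^{2/(1-s)}$, and $2/(1-s)\ge3$ exactly when $s\ge\frac13$. The pressure is nonlocal, and we handle it by a vector-valued weak-type estimate. Gaining one dimension by a choice of slices is a known device for scalar equations; see Bella and Sch\"affner \cite{BS} and Albritton and Dong \cite{AD}. The latter paper also has scalar counterexamples concentrated along a line.

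\item[Bounded solutions] For $s<\frac12$ the operator $\Lambda^{-2s}\dv$ is small at low frequencies, a fact used in \cite{DNY} to gain square integrability. We turn it into a Poincar\'e inequality in uniformly local norms whose constant does not grow with the scale. The local energy estimate gives the reverse inequality with a small constant.

\item[The counterexamples] Ignore logarithms for a moment. A tube of radius $\delta$ with speed $V$ carries unit flux if $V^3\delta^2\approx1$. A piece of length $L$ dissipates $V^2\delta^{2-2s}L$, so we can afford $L\approx\delta^{2s-2/3}$. We join pieces with dyadic radii. They must be slender, $\delta\ll L$, and their total length must be infinite. Shrinking radii achieve this if $s<\frac13$, and growing radii if $s>\frac56$. The main task is to pass the flux from one piece to the next with summable losses.

The mean flow is built from Taylor's sinusoidal flow \cite{Taylor}, wrapped around cylinders and confined by thin swirling layers. The flux is carried in two narrow sectors where the axial velocity is nearly constant, so that little work is needed to redistribute it. The stress that does this is generated by a single fast oscillation with a transported phase, as in convex integration \cite{DS,Isett}. Its amplitude is chosen so that viscous damping balances production by the shear.
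\end{description}

Section~\ref{sec:prelim} contains four lemmas. The three arguments are carried out in Sections~\ref{sec:slice}--\ref{sec:tube}, and the theorems are deduced in Section~\ref{sec:proofs}. The letter $C$ and the symbols $\lesssim$, $\approx$, $O(\cdot)$ refer to constants that are independent of the scales being varied.

\section{Preliminaries}\label{sec:prelim}

Let $\RR_i$ be the Riesz transforms. The first two lemmas are variants of those in \cite[Section~2]{DNY}.

\begin{lemma}\label{lem:pressure}
Let $(u,p)$ be a smooth solution of \eqref{eq:NS} on $\R^n$, where $f\in\Hd^{-s}$ and $\dv f=0$. If $u\in\Hd^s$ or $u\in\LL^\infty$, then $p$ differs from $p_0=\RR_i\RR_j(u_iu_j)$ by a constant.
\end{lemma}

\begin{proof}
The function $p_0$ lies in $\LL^{n/(n-2s)}$ or in $\mathrm{BMO}$, and $p-p_0$ is harmonic. Let $\rho_R$ be a radial mollifier at scale $R$. By the mean value property and the equation,
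\[
\nabla(p-p_0)=\rho_R*f-(\Lambda^{2s}\rho_R)*u-\dv\bigl(\rho_R*(u\otimes u+p_0I)\bigr).
\]
Each term on the right tends to zero pointwise as $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $\chi_R$ be Lipschitz, with $\mathbf 1_{B_R}\le\chi_R\le\mathbf 1_{B_{4R}}$ and $|\nabla\chi_R|\lesssim R^{-1}$. Then $\chi_Ru\to u$ in $\Hd^s(\R^3)$ as $R\to\infty$, for every $u\in\Hd^s(\R^3)$.
\end{lemma}

\begin{proof}
We have $\int|\chi_R(x)-\chi_R(x')|^2|x-x'|^{-3-2s}\dd x'\lesssim|x|^{-2s}$. By Hardy's inequality $\||x|^{-s}u\|_{\LL^2}\lesssim\|u\|_{\Hd^s}$, multiplication by $\chi_R$ is bounded on $\Hd^s$ uniformly in $R$. The claim follows from the density of $\CC_c^\infty$.
\end{proof}

\begin{lemma}\label{lem:weak}
Let $F$ be bounded and compactly supported in $\R^2\times\R$. For all $\lambda>0$,
\[
\bigl|\{t:\|(\RR_i\RR_jF)(\cdot,t)\|_{\LL^{3/2}(\R^2)}>\lambda\}\bigr|\le\frac C\lambda\int_\R\|F(\cdot,t)\|_{\LL^{3/2}(\R^2)}\dd t .
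\]
\end{lemma}

\begin{proof}
We use the theorem of Benedek, Calder\'on and Panzone \cite{BCP}. Let $X$ be a reflexive Banach space and $1<r<\infty$. Suppose that an operator is bounded on $\LL^r(\R;X)$ and is given, off the support of its argument, by convolution with an operator-valued kernel satisfying $\|\mathcal K'(t)\|\lesssim t^{-2}$. Then it maps $\LL^1(\R;X)$ to $\LL^{1,\infty}(\R;X)$.

Take $r=\frac32$ and $X=\LL^{3/2}(\R^2)$. The operator $\RR_i\RR_j$ is bounded on $\LL^{3/2}(\R^3)$. Its kernel $K$ is smooth off the origin and homogeneous of degree $-3$. Thus $\mathcal K(t)$ is convolution with $K(\cdot,t)$, and $\|\mathcal K'(t)\|\le\|\partial_tK(\cdot,t)\|_{\LL^1(\R^2)}\lesssim t^{-2}$.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $|\alpha|<1$, $N,K\ge1$ and $0\le\rho\le\frac14$. Let $a$ be smooth and compactly supported in the unit disc of $\R^2$, and let $\phi$ be real and smooth near $\supp a$. Suppose that, on $\supp a$, we have $||\nabla\phi|-1|\le\rho$, and that $a$, $\nabla\phi$ and their derivatives up to order two are bounded by $K$. Then
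\[
\|(\Lambda^\alpha-N^\alpha)(ae^{iN\phi})\|_{\LL^2(\R^2)}\lesssim K^CN^\alpha(\rho+N^{-1}).
\]
\end{lemma}

\begin{proof}
Put $F=ae^{iN\phi}$. For $|\xi|\ge N/2$, use $||\xi|^\alpha-N^\alpha|\lesssim N^{\alpha-2}||\xi|^2-N^2|$ together with $\|(\Delta+N^2)F\|_{\LL^2}\lesssim K^C(\rho N^2+N)$. For $|\xi|\le N/2$ we have $|N\nabla\phi-\xi|\ge N/4$, so two integrations by parts give $|\widehat F(\xi)|\lesssim K^CN^{-2}$. The $\LL^2$ norm of $|\xi|^\alpha+N^\alpha$ on this disc is $O(N^{\alpha+1})$.
\end{proof}

\section{\texorpdfstring{The slicing argument for $0<s\le\frac56$}{The slicing argument}}\label{sec:slice}

\begin{proposition}\label{prop:slice}
Under the assumptions of Theorem~\ref{thm:main}, suppose also that $\dv f=0$. Then \eqref{eq:EI} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pressure} we may take $p=\RR_j\RR_k(u_ju_k)$. Let $R\ge1$, $i\in\{1,2,3\}$ and $\Pi_t=\{x_i=t\}$.

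\step1{The velocity on planes.} Put $\ell=2/(1-s)$ and
\[
U(t)=\|u\|^2_{\LL^\ell(\Pi_t)},\qquad G_R(t)=\|u\|^2_{\LL^3(\Pi_t\cap B_{8R})}.
\]
The planar Sobolev inequality and Plancherel's theorem give $\int U\dd t\lesssim\|u\|_{\Hd^s}^2$.

If $\frac13\le s\le\frac56$, then $\ell\ge3$, and H\"older's inequality gives $G_R\lesssim R^{2s-2/3}U\le RU$. If $s<\frac13$, then $(3-\ell)/(1-3s)=\ell/2$, and \eqref{eq:growth} gives
\[
G_R^{3/2}\le\|u\|_{\LL^\infty(B_{8R})}^{3-\ell}U^{\ell/2}\lesssim(RU)^{\ell/2}.
\]
In both cases $G_R\lesssim(RU)^\kappa$ for some $\kappa\in(0,1]$. Since $G_R$ vanishes for $|t|>8R$ and $U$ is integrable, Jensen's inequality yields
\begin{equation}\label{eq:G}
\int_\R G_R\dd t\lesssim R,\qquad\int_{|t|>R}G_R\dd t=o(R).
\end{equation}

\step2{The pressure on planes.} Write $p=p_1+p_2$ with $p_1=\RR_j\RR_k(\mathbf 1_{B_{8R}}u_ju_k)$. On $B_{4R}$,
\[
|p_2|\lesssim\int_{|x|>8R}\frac{|u|^2}{|x|^3}\dd x\lesssim R^{2s-3}\|u\|^2_{\LL^{q_s}}.
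\]
Hence $\|p_2\|_{\LL^{3/2}(\Pi_t\cap B_{4R})}\lesssim R^{2s-5/3}\le1$ for every $t$.

By Lemma~\ref{lem:weak} and \eqref{eq:G}, we have $\|p_1\|_{\LL^{3/2}(\Pi_t)}\le C$ outside a set of $t$ of measure at most $R/4$. By Chebyshev's inequality, there is $\epsilon_R\to0$ such that $G_R(t)\le\epsilon_R^2$ for $|t|>R$, outside a second set of measure at most $R/4$. So there is a set $E_i\subset(R,2R)$ with $|E_i|\ge R/2$ and
\begin{equation}\label{eq:good}
\int_{\Pi_t\cap B_{4R}}|Q||u|\lesssim\epsilon_R\qquad\text{whenever }|t|\in E_i .
\end{equation}

\step3{A cut-off that varies only across good planes.} Define
\[
\chi_R(x)=\prod_{i=1}^3\frac{|E_i\cap(|x_i|,\infty)|}{|E_i|}.
\]
It satisfies the hypotheses of Lemma~\ref{lem:cutoff}, and $|\partial_i\chi_R|\le2R^{-1}\mathbf 1_{E_i}(|x_i|)$ almost everywhere. Since the solution is smooth, we may test \eqref{eq:NS} with $\chi_Ru$. By \eqref{eq:good},
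\[
\langle\Lambda^{2s}u-f,\chi_Ru\rangle=\int Q\,u\cdot\nabla\chi_R\dd x=O(\epsilon_R).
\]
The left-hand side tends to $\|u\|_{\Hd^s}^2-\langle f,u\rangle$ as $R\to\infty$.
\end{proof}

\begin{remark}
In $\R^n$, $n\ge4$, take $\ell=2(n-1)/(n-1-2s)$. If $s\ge\frac{n-1}6$, then $\ell\ge3$ and $G_R\lesssim R^{2s-(n-1)/3}U$, while the bound for $p_2$ becomes $R^{2s-(n+2)/3}$. The same proof therefore gives \eqref{eq:EI} for all $s\in(0,1)$ with $\frac{n-1}6\le s\le\frac{n+2}6$.
\end{remark}

\section{\texorpdfstring{Bounded solutions for $0<s<\frac12$}{Bounded solutions}}\label{sec:bounded}

\begin{proposition}\label{prop:ancient}
Let $n\ge2$ and $0<s<\frac12$. Let $u$ and $p$ be smooth on $\R^n\times(-\infty,0)$, with $u$ bounded and
\[
\partial_tu+u\cdot\nabla u+\Lambda^{2s}u+\nabla p=0,\qquad\dv u=0,\qquad\nabla p=\nabla\RR_i\RR_j(u_iu_j).
\]
Then $u$ is constant.
\end{proposition}

\begin{proof}
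Put $M=\|u\|_{\LL^\infty}$ and
\[
D(x,t)^2=\frac{c_{n,s}}2\int\frac{|u(x,t)-u(x',t)|^2}{|x-x'|^{n+2s}}\dd x'.
\]
For $L\ge1$, let $[F]_L^2$ be the supremum of the averages of $|F|^2$ over all cylinders $B_L(x_0)\times(t_0-L,t_0)$ with $t_0<0$.

\step1{Low frequencies.} Fix a radial Schwartz function $\varphi$ of unit mass whose Fourier transform is compactly supported and constant near the origin. For dyadic $R$, let $P_R$ be convolution with $R^{-n}\varphi(\cdot/R)$, and put $\Delta_R=P_R-P_{2R}$. Let $\mathbb P$ be the Leray projector. The operators $e^{-t\Lambda^{2s}}\Delta_R$ and $Re^{-t\Lambda^{2s}}\Delta_R\mathbb P\dv$ have kernels with $\LL^1$ norm at most $Ce^{-ctR^{-2s}}$. Duhamel's formula from time $-\infty$ therefore gives a space-time convolution
\[
\Delta_Ru=K_R*(u\otimes u),\qquad\|K_R\|_{\LL^1(\R^n\times(0,\infty))}\lesssim R^{2s-1}.
\]
Since $s<\frac12$, the functions $P_Ru$ converge uniformly as $R\to\infty$. Both $\nabla P_Ru$ and, by the equation, $\partial_tP_Ru$ tend to zero uniformly. So the limit is a constant $u_\infty$.

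\step2{A Poincar\'e inequality at all scales.} Put $v=u-u_\infty$. Since $u\cdot\nabla u=\dv(v\otimes u)$, we have $P_Rv=\sum_{j\ge0}K_{2^jR}*(v\otimes u)$. By Minkowski's inequality,
\[
[P_Rv]_L\le CMR^{2s-1}[v]_L .
\]
Fix $R$ so that $CMR^{2s-1}\le\frac12$. The Cauchy--Schwarz inequality gives $|v-P_Rv|\lesssim R^sD$ pointwise. As $[v]_L$ is finite, we conclude that
\begin{equation}\label{eq:poincare}
[v]_L\le CR^s[D]_L\qquad\text{for every }L\ge1 .
\end{equation}

\step3{The reverse inequality.} Multiplying the equation by $v$ gives
\[
D^2=-\tfrac12(\partial_t+\Lambda^{2s})|v|^2-\dv\bigl(\tfrac12|v|^2u+pv\bigr).
\]
Take $x_0=0$ for notational convenience. Integrate over $t<t_0$ against a standard cut-off $\chi$ that equals one on $B_L\times(t_0-L,t_0]$ and is supported in $B_{2L}\times(t_0-2L,t_0]$. The boundary term at $t_0$ is nonpositive. Moreover, $|\Lambda^{2s}\chi|\lesssim L^{-2s}(1+|x|/L)^{-n-2s}$.

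Up to a function of time, $p=\RR_i\RR_j(v_iv_j)$. The part generated by $\mathbf 1_{B_{4L}}v\otimes v$ has $\LL^2$ norm at most $CM\|v\|_{\LL^2(B_{4L})}$. The oscillation of the remaining part on $B_{2L}$ is at most $CL\int_{|x|>4L}|v|^2|x|^{-n-1}\dd x$. After subtracting a function of time, the root mean square of $p$ on $B_{2L}\times(t_0-2L,t_0)$ is thus at most $CM[v]_L$. It follows that
\[
[D]_L^2\le C\bigl(L^{-2s}+(1+M)L^{-1}\bigr)[v]_L^2 .
\]
For large $L$, this and \eqref{eq:poincare} give $v=0$.
\end{proof}

\section{\texorpdfstring{Slender tubes for $0<s<\frac13$ and $\frac56<s<1$}{Slender tubes}}\label{sec:tube}

Write $x=(y,z)$, with polar coordinates $(r,\theta)$ for $y\in\R^2$. In this section $\nabla$, $\dv$, $\Lambda_y$ and all Sobolev norms refer to $y$. We put $\nabla^\perp F=F_re_\theta-r^{-1}F_\theta e_r$, and a bar denotes the mean in $\theta$. Subscripts $r,\theta,t$ on functions denote derivatives. The tube is parametrized by a variable $t$, which will be related to $z$ by $\mathrm dz=L\dd t$.

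Let $\lambda=\frac12$ if $s<\frac13$, and $\lambda=2$ if $s>\frac56$. Let $k_0$ be a large integer. For $t\ge k_0-1$ define
\begin{equation}\label{eq:param}
\delta=\lambda^t,\qquad\eps=t^{-2},\qquad V=\eps^{-1}\delta^{-2/3},\qquad h=\eps^{8/(1-s)},\qquad L=\eps^4h^{2s}V\delta^{2s}.
\end{equation}
These functions have bounded logarithmic derivatives, and $\eps^3V^3\delta^2=1$. A subscript $k$ on them denotes the value at $t=k$. Since $L=\eps^3h^{2s}\delta^{2s-2/3}$, in both ranges of $s$ we have
\begin{equation}\label{eq:slender}
L\to\infty\quad\text{and}\quad\delta/L\to0\qquad\text{exponentially as }t\to\infty .
\end{equation}
This is the only place where the restriction on $s$ enters the construction.

\emph{Units.} All estimates on $I_k=[k,k+1]$ are written in units in which $\delta_k=V_k=1$. That is, we divide $y$ by $\delta_k$, and we divide the fields $w,\Omega,v,p,S$ below by $V_k$, $V_k$, $V_k\delta_k$, $V_k^2$, $V_k^2\delta_k$, respectively. The identities relating these fields are unaffected. A function is \emph{tame} if, in these units, its derivatives in $(y,t)$ of each order $j\ge0$ are bounded on $I_k$ by $C_jk^{C_j}$. No constant depends on $k$ or $k_0$. Finally, let
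\[
\mathcal A=\{t\ge k_0,\ \tfrac1{100}\le r/\delta\le\tfrac1{10}\},\qquad
\mathcal A_0=\{t\ge k_0,\ \tfrac1{60}\le r/\delta\le\tfrac1{15}\}.
\]

We first construct the mean flow. It consists of an axial velocity $w$, a slow transverse velocity $v$, a swirl $\Omega$ and a pressure $p$. It solves the axial Euler equation up to a small error and the divergence of a stress $Se_\theta$. The key point is (c): after the first interval, the work $\tau$ of this stress is smaller than the flux $\eps^3$ by the summable factor $\eps$.

\begin{proposition}\label{prop:mean}
For large $k_0$ there are smooth tame fields $w,v,\Omega,p,S$ on $\R^2\times[k_0-1,\infty)$, vanishing for $r\ge3\delta$ and for $t$ near $k_0-1$, with the following properties.
\begin{enumerate}[(a)]
\item We have $w_t+\dv v=0$. The functions $\Omega$ and $p$ are independent of $\theta$, and $p_r=\Omega^2/r$. Moreover, $\Omega$ vanishes near $r=0$, near $\mathcal A$, and near the support of $(v,w)$.
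\item For every $t$,
\[
\|w\|_{\Hd^s}+\|\Omega e_\theta\|_{\Hd^s}\lesssim h^{-s},\qquad
\|ww_t+v\cdot\nabla w+p_t+r^{-1}S_\theta\|_{\Hd^{-s}}\lesssim h^{(1+s)/2}.
\]
\item $S$ is supported in $\mathcal A_0$, and
\[
\tau\coloneqq-r^{-1}Sw_\theta=\tau_0+O(\eps^4),
\]
where $\tau_0\ge0$ is supported in $\mathcal A_0\cap\{t\in I_{k_0}\}$ and $\iint\tau_0\dd y\dd t=\eps_{k_0}^3$.
\item The component $v\cdot e_r$ is supported in $\mathcal A_0\cap\{|\sin\theta|\le\frac14\}$, and $|w|\gtrsim1$ on $\mathcal A\cap\{|\sin\theta|\le\frac12\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step1{Swirling walls.} Fix functions
\begin{align*}
&0\le\eta\in\CC_c^\infty(-1,1)&&\text{with }\textstyle\sum_{j\in\mathbb Z}\eta(t-j)^2=1,\\
&\omega\in\CC_c^\infty(-1,1)&&\text{with }\textstyle\int\omega^2=\frac12,\\
&\zeta\in\CC_c^\infty(-3,3)&&\text{with }0\le\zeta\le1\text{ and }\zeta=1\text{ on }[-2,2].
\end{align*}
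Put $\rho_j=h_j^{-1}\log(r/\delta_j)$ and define
\begin{gather*}
\Omega=V\sum_{j\ge k_0}\eta(t-j)\,h_j^{-1/2}\omega(\rho_j),\qquad p=-\int_r^\infty\Omega(r',t)^2\,\frac{\mathrm dr'}{r'},\\
\chi=\Bigl(1-\zeta\Bigl(\frac r{h\delta}\Bigr)\Bigr)\prod_{j\ge k_0}\bigl(1-\zeta(\rho_j)\zeta(t-j)\bigr),\qquad W=\chi\sqrt{-2p}.
\end{gather*}
The function $\chi$ vanishes near the axis and near the walls $\{|\rho_j|\le1,\ |t-j|\le1\}$. Off the walls, $-2p$ is locally equal to $V^2\sum_{j\in J}\eta(t-j)^2$ for a fixed index set $J$. Locally at most two of the functions $\eta(t-j)$ are nonzero, and their squares add up to one. Hence $\sqrt{-2p}$ is locally one of $0$, $V$, $V\eta(t-j)$.

It follows that $W$ is smooth and tame, with $|W|\lesssim1$ and $|\nabla W|\lesssim h^{-1}$. On $\mathcal A$ we have $W=V$ and $p=-V^2/2$. The function
\[
g_0\coloneqq\partial_t\bigl(\tfrac12W^2+p\bigr)=\partial_t\bigl((1-\chi^2)p\bigr)
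\]
is $O(1)$, and for each $t$ its support has area $O(h)$. Since $\LL^{2/(1+s)}(\R^2)\subset\Hd^{-s}$,
\begin{equation}\label{eq:g0}
\|g_0\|_{\Hd^{-s}}\lesssim h^{(1+s)/2}.
\end{equation}

\step2{The flow between the walls.} Choose smooth odd functions $H$ and $X$ such that
\[
H=1\text{ on }[1,\infty),\qquad X(\sigma)=\sigma\text{ on }[-1,1],\qquad\supp X\subset(-2,2),\qquad\int\sigma X(\sigma)\dd\sigma=0 .
\]
Let $0\le b\in\CC_c^\infty(\frac1{50},\frac1{20})$ satisfy $4\int b(\rho)\rho\dd\rho=1$. Let $b_1\in\CC_c^\infty(\frac1{60},\frac1{15})$ equal one on $[\frac1{50},\frac1{20}]$. Let $m(t)$ be a fixed smooth nondecreasing function of $t-k_0$, equal to $0$ for $t\le k_0+\frac12$ and to $1$ for $t\ge k_0+1$. With $\sigma=\eps^{-1}\sin\theta$, put
\begin{gather*}
\beta=-m\,\eps^3V\,b(r/\delta),\qquad\gamma=-(\log\lambda)\,m(t+\tfrac12)\,Vr^2\,b_1(r/\delta),\\
q=\beta H(\sigma),\qquad\varphi=q\cos\theta,\qquad\Xi=\eps\gamma X(\sigma)|\cos\theta| .
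\end{gather*}
These functions are smooth, tame and supported in $\mathcal A_0$. We have $\partial_\theta^jq=O(\eps^{3-j})$ and $\overline{\varphi_\theta^2}=O(\eps^5)$, and the same bounds hold after one derivative in $r$ or $t$.

Let $A=(W^2-2\overline{\varphi_\theta^2})^{1/2}$. Thus $A=W$ off $\mathcal A_0$, while on $\mathcal A$ the function $A-V$ and its first derivatives are $O(\eps^5)$. Define
\[
\psi=A\sin\theta+\varphi,\qquad w=\psi_\theta,\qquad v=-r\psi_t\,e_\theta+\nabla^\perp\Xi .
\]
Properties (a) and (d) follow directly. Both $w$ and $\Omega e_\theta$ have $\LL^2$ norm $O(1)$ and $\Hd^1$ norm $O(h^{-1})$. Interpolation gives the first bound in (b).

\step3{The stress.} Let
\begin{equation}\label{eq:g}
g\coloneqq ww_t+v\cdot\nabla w+p_t=\psi_\theta\psi_{\theta t}-\psi_t\psi_{\theta\theta}+p_t+r^{-1}\bigl((\Xi w_\theta)_r-(\Xi w_r)_\theta\bigr).
\end{equation}
Since $\psi$ and $\Xi$ are odd in $\theta$, the function $g$ is even in $\theta$. Under $\theta\mapsto\theta+\pi$, the function $\varphi$ is invariant, whereas $\Xi$, $\sin\theta$ and $\cos\theta$ change sign. The moment condition on $X$ gives $\int_0^{\pi/2}\Xi\sin\theta\dd\theta=0$. Therefore
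\[
\overline{w^2}=\tfrac12A^2+\overline{\varphi_\theta^2}=\tfrac12W^2,\qquad\overline{\Xi w_\theta}=0,\qquad\bar g=\partial_t\bigl(\overline{w^2}+p\bigr)=g_0 .
\]
Set
\[
S=-r\int_0^\theta(g-g_0)\dd\theta' .
\]
This function is periodic in $\theta$. It vanishes off $\mathcal A_0$, because there $\psi=W\sin\theta$ and $g=g_0$. Since $g+r^{-1}S_\theta=g_0$, the second bound in (b) is \eqref{eq:g0}.

\step4{The work of the stress.} We work on $\mathcal A$, where $g_0=0$. In \eqref{eq:g}, the terms quadratic in $\varphi$ are $O(\eps^4)$, and $AA_t+p_t=O(\eps^5)$. For the linear terms we use
\[
\varphi_\theta\cos\theta+\varphi\sin\theta=q_\theta\cos^2\theta,\qquad
\varphi_\theta\cos\theta-\varphi_{\theta\theta}\sin\theta=q_\theta(1+\sin^2\theta)-q_{\theta\theta}\sin\theta\cos\theta .
\]
This gives
\begin{equation}\label{eq:gexp}
g=Vq_{\theta t}\cos^2\theta+V'\bigl(q_\theta(1+\sin^2\theta)-q_{\theta\theta}\sin\theta\cos\theta\bigr)+\frac{\Xi_rw_\theta-\Xi_\theta w_r}r+O(\eps^4).
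\end{equation}
The explicit terms are supported in the sectors $\Sigma=\{|\sin\theta|\le2\eps\}$. On $\Sigma$ we have
\[
w_\theta=O(\eps),\qquad w_r=O(\eps^2),\qquad\Xi_r=O(\eps),\qquad\Xi_\theta=O(1),
\]
and so $g=O(\eps^2)$ there.

We integrate \eqref{eq:gexp} over $0<\theta<\pi/2$. After one integration by parts, the first two terms contribute $V\beta_t+2V'\beta+O(\eps^5)$. The third contributes $r^{-1}\partial_r\int_0^{\pi/2}\Xi\varphi_{\theta\theta}\dd\theta$. Here $\varphi_{\theta\theta}=\beta\,(\eps^{-2}H''(\sigma)+O(1))$ and $\int_0^\infty XH''\dd\sigma=-1$. Hence
\[
\int_0^{\pi/2}\Xi\varphi_{\theta\theta}\dd\theta=-\gamma\beta\,(1+O(\eps^2)),
\]
where the last factor does not depend on $r$. Altogether,
\[
\int_0^{\pi/2}g\dd\theta=V^{-1}(V^2\beta)_t-r^{-1}(\gamma\beta)_r+O(\eps^4).
\]
Now $V^2\beta$ is a constant multiple of $m\,\delta^{-2}b(r/\delta)$, and
\[
\partial_t\bigl(\delta^{-2}b(r/\delta)\bigr)=-(\log\lambda)\,r^{-1}\partial_r\bigl(r^2\delta^{-2}b(r/\delta)\bigr).
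\]
Since $\gamma=-(\log\lambda)Vr^2$ on $\supp\beta$, only the term containing $m'$ survives:
\begin{equation}\label{eq:cancel}
\int_0^{\pi/2}g\dd\theta=-m'\eps^3V^2b(r/\delta)+O(\eps^4).
\end{equation}

The function $\tau=w_\theta\int_0^\theta g$ is even in $\theta$, so let $0\le\theta\le\pi$. On $\Sigma$ its two factors are $O(\eps)$ and $O(\eps^3)$. Off $\Sigma$ we have $w_\theta=-V\sin\theta+O(\eps^3)$, and $\int_0^\theta g$ differs from \eqref{eq:cancel} by $O(\eps^4)$. In both cases
\[
\tau=\tau_0+O(\eps^4),\qquad\tau_0=m'\eps^3V^3b(r/\delta)|\sin\theta| .
\]
In the units of $I_{k_0}$ we have $\eps^3V^3\delta^2=\eps_{k_0}^3$. The normalization of $b$ now gives (c).
\end{proof}

Next we generate the stress by an oscillation. On $I_k$ the effective viscosity is
\begin{equation}\label{eq:nu}
\nu(t)\coloneqq\frac{L(t)}{V_k\delta_k^{2s}}\approx\eps_k^4h_k^{2s},
\qquad\text{so that}\qquad
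\nu h^{-s}\approx h^{(1+s)/2}\approx\nu^{1/2}\eps_k^2 .
\end{equation}

\begin{proposition}\label{prop:osc}
For every $k\ge k_0-1$ there are smooth tame fields $\hat v,\hat w$, compactly supported in $\mathcal A\cap\{k<t<k+1\}$, with $\hat w_t+\dv\hat v=0$ and the following property. If $v^*=v+\hat v$, $w^*=w+\hat w$ and
\[
\mathcal E=w^*w^*_t+v^*\cdot\nabla w^*+p_t+\nu\Lambda_y^{2s}w^*,
\]
then
\begin{equation}\label{eq:osc}
\int_{I_k}\nu^{-1}\|\mathcal E\|_{\Hd^{-s}}^2\dd t\lesssim\eps_k^4,\qquad
\int_{I_k}\nu\|\hat w\|_{\Hd^s}^2\dd t=\int_{I_k}\!\int\tau_0\dd y\dd t+O(\eps_k^4).
\end{equation}
\end{proposition}

\begin{proof}
For $k=k_0-1$, take $\hat v=0$ and $\hat w=0$, and use (b) and \eqref{eq:nu}. Now let $k\ge k_0$.

\step1{Amplitudes.} By (c), there is $C_0$ such that $\tau+C_0\eps_k^4\ge\eps_k^4$. Let $b_2\in\CC_c^\infty(\frac1{100},\frac1{10})$ take values in $[0,1]$ and equal one on $[\frac1{80},\frac1{12}]$. Define the tame functions
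\[
a=b_2(r/\delta)\Bigl(\frac{2(\tau+C_0\eps_k^4)}\nu\Bigr)^{1/2},\qquad c=\frac{2S}a,
\]
with $c=0$ off $\mathcal A_0$. On $\mathcal A_0$ we have $\nu a+r^{-1}cw_\theta=(\nu a^2-2\tau)/a=2C_0\eps_k^4/a$. Off $\mathcal A_0$ we have $c=\tau=0$. In both cases
\begin{equation}\label{eq:balance}
|\nu a+r^{-1}cw_\theta|\lesssim\nu^{1/2}\eps_k^2 .
\end{equation}

\step2{The phase.} Let $M=k^P$ and $N=k^{P'}$, where the integers $P$ and $P'$ will be chosen at the end. Until then, no constant depends on them. By (d), the vector field
\[
Y=b_2(r/\delta)\,\zeta(6\sin\theta)\,v/w
\]
is tame. Divide $I_k$ into $M$ equal intervals. On each of them solve $\phi_t+Y\cdot\nabla\phi=0$, with $\phi=r$ at the left endpoint.

The difference $\phi-r$ solves the transport equation with zero data and source $-Y\cdot e_r$. For large $P$, the quantity $M^{-1}\|Y\|_{\CC^1}$ is small. Then $\phi-r$ is tame on each small interval, and
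\begin{equation}\label{eq:phase}
\|\phi-r\|_{\CC^j_y}\le C_jk^{C_j}M^{-1}.
\end{equation}
By (d), $\phi-r$ is supported in a small neighborhood of $\mathcal A_0\cap\{|\sin\theta|\le\frac14\}$, on which $Y=v/w$. Elsewhere $\phi=r$ and $v\cdot e_r=0$. Consequently
\begin{equation}\label{eq:transport}
w\phi_t+v\cdot\nabla\phi=0\qquad\text{throughout }\mathcal A .
\end{equation}

Let $0\le\mu(t)\le1$ be smooth, vanish near the endpoints of all the small intervals, equal one outside a set of measure $M^{-1}$, and satisfy $|\mu^{(j)}|\le C_jM^{2j}$. Define
\begin{gather*}
\Phi=N^{-1-s}\mu\,ra\,\phi_r^{-1}\sin N\phi,\qquad\Theta=N^{s-1}\mu\,c\sin N\phi,\\
\hat w=r^{-1}\Phi_r,\qquad\hat v=\nabla^\perp\Theta-r^{-1}\Phi_t\,e_r .
\end{gather*}
Then $\hat w_t+\dv\hat v=0$, and
\begin{equation}\label{eq:what}
\hat w=N^{-s}\mu\,(a\cos N\phi+N^{-1}a_1\sin N\phi),\qquad a_1=r^{-1}(ra/\phi_r)_r .
\end{equation}

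\step3{The new terms.} Put $\kappa=\min\{s,1-s\}$. We write $\mathsf e$ for any function whose norm in $\LL^2(\R^2\times I_k)$ is at most $Ck^C(M^{-1/2}+M^2N^{-\kappa})$. Note that $\|F\|_{\Hd^{-s}}\lesssim\|F\|_{\LL^\infty}$ for $F$ supported in the unit disc. We have
\[
w^*w_t^*+v^*\cdot\nabla w^*+p_t=g+T_1+T_2+T_3+T_4,
\]
where
\begin{align*}
T_1&=w\hat w_t+v\cdot\nabla\hat w+\hat ww_t-r^{-1}\Phi_tw_r,&T_2&=r^{-1}(\Phi_r\hat w_t-\Phi_t\hat w_r),\\
T_3&=\nabla^\perp\Theta\cdot\nabla\hat w,&T_4&=\nabla^\perp\Theta\cdot\nabla w .
\end{align*}
By \eqref{eq:transport}, $T_1=O(k^CM^2N^{-s})$. In $T_2$, the terms in which both derivatives fall on the phase cancel, so $T_2=O(k^CM^2N^{-2s})$. The same cancellation occurs in $T_3$ and leaves
\[
T_3=\mu^2\,\nabla^\perp\phi\cdot\bigl(c\,\nabla a\cos^2N\phi+a\,\nabla c\sin^2N\phi\bigr)+O(k^CN^{-1}).
\]
Since $ac=2S$, the main term is $\mu^2\nabla^\perp\phi\cdot\nabla S$ plus a multiple of $\cos2N\phi$. By Lemma~\ref{lem:wave}, the latter has $\Hd^{-s}$ norm $O(k^CN^{-s})$. Using \eqref{eq:phase}, $\nabla^\perp r=e_\theta$ and $\|1-\mu^2\|_{\LL^2(I_k)}\le M^{-1/2}$, we obtain
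\[
\Lambda_y^{-s}(T_1+T_2+T_3)=\Lambda_y^{-s}(r^{-1}S_\theta)+\mathsf e .
\]
Finally, $T_4=N^s\mu c\,(\nabla^\perp\phi\cdot\nabla w)\cos N\phi+O(k^CN^{s-1})$. Lemma~\ref{lem:wave}, \eqref{eq:phase} and \eqref{eq:what} give
\begin{equation}\label{eq:leading}
\Lambda_y^{-s}T_4=\mu\,r^{-1}cw_\theta\cos N\phi+\mathsf e,\qquad\Lambda_y^s\hat w=\mu a\cos N\phi+\mathsf e .
\end{equation}

\step4{Conclusion.} Adding these identities, we find
\[
\Lambda_y^{-s}\mathcal E=\Lambda_y^{-s}(g+r^{-1}S_\theta)+\nu\Lambda_y^sw+\mu\,(\nu a+r^{-1}cw_\theta)\cos N\phi+\mathsf e .
\]
By (b), \eqref{eq:nu} and \eqref{eq:balance}, each of the first three terms is $O(\nu^{1/2}\eps_k^2)$ in $\LL^2$. Choosing first $P$ and then $P'$ large makes $\mathsf e$ smaller than any prescribed power of $k^{-1}$. This proves the first estimate in \eqref{eq:osc}.

For the second, use \eqref{eq:leading} and remove the term containing $\cos2N\phi$ by an integration by parts in $r$. For the same choice of parameters,
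\[
\int_{I_k}\nu\|\hat w\|^2_{\Hd^s}\dd t=\frac12\iint\nu a^2+O(\eps_k^4)=\iint\tau_0+O(\eps_k^4).
\]
The integers $P$ and $P'$ depend only on $s$ and the fixed cut-offs, so $\hat v$ and $\hat w$ are tame.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $f=\mathbb Pf+\nabla\pi$. Then $\Delta\pi=\dv f$, so $\pi$ and $\mathbb Pf$ are smooth. Also $\langle\mathbb Pf,u\rangle=\langle f,u\rangle$. Proposition~\ref{prop:slice}, applied with pressure $p-\pi$ and force $\mathbb Pf$, gives \eqref{eq:EI}. If $f=0$, then $u=0$, and the equation reduces to $\nabla p=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We construct one solution for each large $k_0$ and let $k_0\to\infty$.

\step1{Stretching the tube.} Return to the original units and set $z=\int_{k_0-1}^tL$. By \eqref{eq:slender}, this maps $[k_0-1,\infty)$ onto $[0,\infty)$. Define
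\[
u=w^*e_3+\Omega e_\theta+L^{-1}v^*,
\]
take $p$ from Proposition~\ref{prop:mean}, and extend both by zero to $z<0$. Every compact set meets only finitely many of the slabs $\{t\in I_k\}$. Hence $u$ and $p$ are smooth on $\R^3$, and $u$ is divergence free.

Let $F=u\cdot\nabla_xu+\nabla_xp+\Lambda_y^{2s}u$. By (a), the centrifugal force of the swirl cancels $p_r$, and the swirl does not interact with $(v^*,w^*)$. So, on the $k$-th slab,
\begin{equation}\label{eq:F}
F=L^{-1}V_k^2\,\mathcal E(y/\delta_k,t)\,e_3+L^{-1}(w^*\partial_t+v^*\cdot\nabla_y)(L^{-1}v^*)+\Lambda_y^{2s}(\Omega e_\theta+L^{-1}v^*).
\end{equation}

\step2{Transverse norms.} Recall that $V_k^3\delta_k^2=\eps_k^{-3}$. For any field $G$, scaling gives the following identities, in which the integrals on the left are over the $k$-th slab:
\begin{align*}
\int\|V_kG(\cdot/\delta_k,t)\|^2_{\Hd^s_y}\dd z&=\eps_k^{-3}\int_{I_k}\nu\,\|G\|_{\Hd_y^s}^2\dd t,\\
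\int\|L^{-1}V_k^2G(\cdot/\delta_k,t)\|^2_{\Hd^{-s}_y}\dd z&=\eps_k^{-3}\int_{I_k}\nu^{-1}\|G\|_{\Hd_y^{-s}}^2\dd t .
\end{align*}
By (b) and \eqref{eq:nu}, the fields $w$ and $\Omega e_\theta$ contribute $O(\eps_k)$ to the first quantity. By \eqref{eq:osc} and (c), $\hat w$ contributes $1+O(\eps_k)$ if $k=k_0$, and $O(\eps_k)$ otherwise. The first term of \eqref{eq:F} contributes $O(\eps_k)$ to the second quantity.

For $L^{-1}v^*$ in the first identity, and for the middle term of \eqref{eq:F} in the second, $G$ is $\delta_k/L_k$ times a tame field supported in a fixed disc. These terms contribute at most $Ck^C(\delta_k/L_k)^2$, which is $O(\eps_k)$ by \eqref{eq:slender}. The last term of \eqref{eq:F} is controlled by the $\Hd_y^s$ bounds just obtained. Since $\sum_{k\ge k_0-1}\eps_k\lesssim k_0^{-1}$,
\begin{equation}\label{eq:transverse}
\|\Lambda_y^su\|_{\LL^2(\R^3)}=1+O(k_0^{-1/2}),\qquad\|\Lambda_y^{-s}F\|_{\LL^2(\R^3)}=O(k_0^{-1/2}).
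\end{equation}

\step3{The full norms.} Write $u=\sum_{k\ge k_0-1}u^{(k)}$, where $u^{(k)}=\eta(t-k)^2u\in\CC_c^\infty(\R^3)$. By interpolation and tameness,
\[
\||\partial_z|^su^{(k)}\|_{\LL^2}^2\le\|u^{(k)}\|_{\LL^2}^{2-2s}\|\partial_zu^{(k)}\|_{\LL^2}^{2s}\lesssim k^CV_k^2\delta_k^2L_k^{1-2s}\lesssim k^C(\delta_k/L_k)^{2s}.
\]
By \eqref{eq:slender}, the sum $\sum_k\||\partial_z|^su^{(k)}\|_{\LL^2}$ is finite and tends to zero as $k_0\to\infty$. For $\xi=(\xi',\xi_3)$ we have
\[
|\xi'|^s\le|\xi|^s\le|\xi'|^s+|\xi_3|^s,\qquad0\le|\xi|^{2s}-|\xi'|^{2s}\le|\xi|^s|\xi_3|^s .
\]
The cut-offs $\eta(t-k)^2$ depend only on $z$. So the first inequality and \eqref{eq:transverse} show that $\sum u^{(k)}$ converges in $\Hd^s(\R^3)$, and that $\|u\|_{\Hd^s}\to1$ as $k_0\to\infty$.

Define
\[
f=u\cdot\nabla_xu+\nabla_xp+(-\Delta)^su=F+(\Lambda^{2s}-\Lambda_y^{2s})u .
\]
This force is smooth because $u\in\CC^\infty\cap\LL^{q_s}$. The symbol inequalities give
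\[
\|f\|_{\Hd^{-s}}\le\|\Lambda_y^{-s}F\|_{\LL^2}+\||\partial_z|^su\|_{\LL^2}\to0\qquad\text{as }k_0\to\infty .
\]

\step4{Behavior at infinity.} On the $k$-th slab, $u$ has bounded support and $|u|\lesssim k^C\delta_k^{-2/3}$. If $s>\frac56$, this bound tends to zero. If $s<\frac13$ and $k\ge k_0$, then on that slab
\[
z\gtrsim L_k\gtrsim k^{-C}\delta_k^{-\frac23(1-3s)} .
\]
Hence $k\lesssim\log(2+z)$ and $|u|\lesssim z^{1/(1-3s)}\log^C(2+z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{thm:main} shows that (iii) implies (i). The energy identity gives $\|u\|_{\Hd^s}\le\|f\|_{\Hd^{-s}}$, so (i) implies (ii). By Theorem~\ref{thm:sharp}, (ii) implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemma~\ref{lem:pressure}, $(u,p)$ is a time-independent solution of the system in Proposition~\ref{prop:ancient}. Hence $u$ is constant, and then so is $p$.
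\end{proof}

\end{document}
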